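\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Syzygies of graded M\"obius algebras]{Syzygies of graded M\"obius algebras\\ via independence complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graded M\"obius algebra of a matroid has a basis indexed by flats, and it is natural to ask how the geometry of flats governs its minimal free resolution. For a finite projective geometry of rank $r$ and order $q$, we determine exactly which graded Betti numbers vanish: in characteristic prime to $q$, we have $\beta_{i,i+k}\ne0$ if and only if $1+q+\dots+q^{k-1}\le i\le q^{r-k}+\dots+q^{r-1}$. The proof degenerates the Koszul complex to a sum of simplicial complexes, and resolves these by independence complexes of matroids. We then study what happens when a subspace of the geometry is collapsed to a line. The resulting algebras are quadratic but have nonlinear first syzygies, and we count those of degree four. This disproves, over every field and in every rank at least three, the conjecture of Fouli, Grate, Kara, LaClair, McCullough, Nguyen, Sobieska and Udanshive that quadratic graded M\"obius algebras of Sylvester matroids are linearly presented.
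\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}

Many questions on the enumeration of flats of a matroid $M$ can be phrased in terms of its graded M\"obius algebra $A_M$, a commutative algebra whose component of degree $k$ has a basis indexed by the flats of rank $k$. This algebra underlies the proof of the top-heavy conjecture of Dowling and Wilson \cite{BHMPW,HW}. Maeno and Numata \cite{MN} showed that in characteristic zero it is Gorenstein precisely when the lattice of flats is modular, and LaClair, Mastroeni, McCullough and Peeva \cite{LMMP} studied when it is quadratic or Koszul.

Much less is known about the minimal free resolution of $A_M$ over the polynomial ring. Its graded Betti numbers $\beta_{i,j}$ were computed for uniform matroids by Fouli, Grate, Kara, LaClair, McCullough, Nguyen, Sobieska and Udanshive \cite{Fouli}. They also asked when $A_M$ is \emph{linearly presented}, that is, defined by quadrics whose syzygies are generated by linear ones. They proved that $M$ must then be a \emph{Sylvester matroid}, meaning that every line has at least three points, and conjectured that for a quadratic algebra $A_M$ this condition is also sufficient \cite[Conjecture~4.1]{Fouli}. In this paper, we prove a much stronger statement for the basic examples of Sylvester matroids, the projective geometries, and we show that the conjecture is false in general.

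Let $M$ be a projective geometry of rank $r$ and order $q$, and put $[k]=1+q+\dots+q^{k-1}$. Theorem~\ref{shape} says that if the characteristic of the ground field does not divide $q$, then for $0\le k\le r$
\[
\beta_{i,i+k}(A_M)\ne0\quad\Longleftrightarrow\quad [k]\le i\le [r]-[r-k].
\]
Thus we know where every row of the Betti table begins and ends. In particular, the resolution is linear for exactly $q$ steps. The assumption on the characteristic is necessary.

The main work is in the vanishing statement. We first choose a basis of linear forms in which the linear annihilators of all flats are coordinate subspaces. Keeping only the leading part of the Koszul differential, and then doing so once more, we arrive at a direct sum of simplicial chain complexes. Each of them is glued from independence complexes of matroids, and the gluing is controlled by a poset which turns out to be highly connected.

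Our counterexamples are obtained from a projective space over $\FF_q$ by a generic projection that turns one subspace into a single long line. They are representable Sylvester matroids, and their algebras are quadratic. However, the linear syzygies of the new quadrics respect a grading which the algebra does not have, and this forces minimal syzygies of degree four (Theorem~\ref{counter}). Such examples exist over every ground field, in every rank $r\ge3$, and with all lines as large as one wishes. With the help of Theorem~\ref{shape}, we compute $\beta_{2,4}$ for them exactly (Theorem~\ref{count}). In rank three and characteristic zero these algebras are even Koszul. The smallest of our examples has $15$ points and $20$ nonlinear syzygies of degree four.

Several of our tools come from earlier work. The nonzero homology classes are constructed by the method that Ein, Erman and Lazarsfeld \cite{EEL} used for Veronese embeddings. The passage from simplicial complexes to posets is a homological form of Quillen's fibre argument \cite{Quillen}. The connectivity lemma that we need is a topological extension of the bound of Bose and Burton \cite{BB}, and is close in spirit to the sphericity theorems of Abramenko \cite{Abramenko}.

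\subsection{Outline of the paper}

Section~\ref{matroids} deals with arbitrary matroids. There we fix the notation and attach to every flat a family of nonzero Koszul homology classes.

In Section~\ref{projective}, we turn to projective geometries and show that there is no homology outside the degrees occupied by those classes.

In Section~\ref{long}, we construct the geometries with a long line, disprove the conjecture, count the syzygies of degree four, and discuss the case of rank three.

All matroids are finite and simple. Algebras and homology groups are taken over a field $\kk$, which is arbitrary unless a restriction is stated.

\section{Matroids}\label{matroids}

\subsection{Graded M\"obius algebras}

Let $M$ be a matroid on a set $E$ of $n$ points. We regard flats as subsets of $E$, and write $F\vee F'$ for their join. A \emph{cover} of $F$ is a flat of rank $\rk F+1$ containing $F$. A \emph{hyperplane} of $F$ is a flat of rank $\rk F-1$ contained in $F$.

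\begin{definition}
The graded M\"obius algebra $A_M$ has a basis $y_F$ indexed by the flats of $M$, with $\deg y_F=\rk F$ and
\[
y_Fy_{F'}=
\begin{cases}
y_{F\vee F'},&\rk(F\vee F')=\rk F+\rk F',\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

This algebra is generated by the span $V$ of the elements $y_a$, $a\in E$, so it is a quotient of the symmetric algebra $S=S(V)$. We put $\beta_{i,j}=\dim\Tor^S_i(A_M,\kk)_j$. The algebra is quadratic if $\beta_{1,j}=0$ for $j\ne2$, and linearly presented if in addition $\beta_{2,j}=0$ for $j\ne3$.

The number $\beta_{i,i+k}$ is the dimension of the homology, at the term $(A_M)_k\otimes\Lambda^iV$, of the Koszul complex $A_M\otimes\Lambda V$ with the differential
\[
\partial(y_F\otimes v_1\wedge\dots\wedge v_i)=\sum_{t}(-1)^{t-1}y_Fv_t\otimes v_1\wedge\dots\wedge\widehat{v_t}\wedge\dots\wedge v_i.
\]

For a flat $F$, let
\[
N_F=\{v\in V: y_Fv=0\},\qquad V_F=V/N_F.
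\]
Multiplication by $y_F$ identifies $V_F$ with the span of the elements $y_B$, where $B$ covers $F$. Hence $V_F$ has a basis indexed by the covers of $F$. If $B$ is one of them, then $N_F\subset N_B$, and the projection $V_F\to V_B$ sends $B$ to zero and any other cover $B'$ to $B\vee B'$.

\subsection{Homology classes attached to flats}

\begin{proposition}\label{nonvanishing}
Let $F$ be a flat of rank $k$ with exactly $c$ covers. Then $\beta_{i,i+k}\ne0$ for $|F|\le i\le n-c$.
\end{proposition}

\begin{proof}
The space $N_F$ has dimension $n-c$ and contains $y_a$ for all $a\in F$. So there is a nonzero $\omega\in\Lambda^iN_F$ divisible by $\bigwedge_{a\in F}y_a$, and $y_F\otimes\omega$ is a cycle.

Expand everything in the basis $y_{F'}\otimes y_{a_1}\wedge\dots\wedge y_{a_i}$. In each term of our cycle, all points of $F$ occur among $a_1,\dots,a_i$. A term of a boundary with first factor $y_F$ arises by moving some $y_a$ with $a\in F$ out of the wedge product, so one point of $F$ is missing from it. Therefore our cycle is not a boundary.
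\end{proof}

\begin{example}
If $F$ is a line with two points, then $c\le n-2$, and we get $\beta_{2,4}\ne0$. This is the necessity of the Sylvester condition proved in \cite{Fouli}.
\end{example}

\section{Projective geometries}\label{projective}

In this section, $M$ is a projective geometry of rank $r\ge1$ and order $q\ge2$. This means that every line has $q+1$ points and that the lattice of flats is modular:
\[
\rk F+\rk F'=\rk(F\vee F')+\rk(F\cap F').
\]
Lines of any size and non-Desarguesian planes are allowed. We use the following classical facts. Every interval of the lattice of flats, and the opposite of every interval, is the lattice of a projective geometry of the same order. A flat of rank $k$ has $[k]$ points and $[k]$ hyperplanes; in particular, $n=[r]$. The number of flats of rank $k$ is the Gaussian binomial coefficient $\gauss{r}{k}$.

We assume throughout the section that the characteristic of $\kk$ does not divide~$q$.

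\subsection{A basis adapted to all annihilators}

We identify $V^*$ with the space of functions on $E$. For a hyperplane $H$ of $M$, let $\chi_H$ be the indicator function of $E\setminus H$.

\begin{lemma}\label{basis}
The functions $\chi_H$ form a basis of $V^*$. If $v_H$ is the dual basis of $V$, then for every flat $F$ the space $N_F$ is spanned by the vectors $v_H$ with $F\not\subset H$.
\end{lemma}

\begin{proof}
The first statement is clear for $r=1$. For $r\ge2$, the sum $\sum_a\chi_H(a)\chi_{H'}(a)$ equals $q^{r-1}$ if $H=H'$, and $q^{r-1}-q^{r-2}$ otherwise. Since $1+(q-1)[r]=q^r$, the determinant of the matrix of these sums is a power of $q$. So the $n$ functions $\chi_H$ are linearly independent.

The subspace $N_F^\perp\subset V^*$ consists of the functions that vanish on $F$ and are constant on $B\setminus F$ for each cover $B$ of $F$. These are the functions on the points of the geometry $[F,E]$. By the first statement for that geometry, the functions $\chi_H$ with $H\supset F$ form a basis of $N_F^\perp$. This gives the second statement.
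\end{proof}

The next fact is due to Maeno and Numata \cite{MN} in characteristic zero. We include a proof that works under our assumption.

\begin{lemma}\label{gorenstein}
The algebra $A_M$ is Gorenstein, with socle in degree $r$.
\end{lemma}

\begin{proof}
Let $z=\sum z_Fy_F$ be an element of the socle of degree $k<r$, and let $X$ be a flat of rank $k+1$. For $a\in X$, the coefficient of $y_X$ in $zy_a$ is the sum of the $z_F$ over the hyperplanes $F$ of $X$ that do not contain $a$. All these sums vanish, so Lemma~\ref{basis} for the geometry $X$ shows that $z_F=0$ for all hyperplanes $F$ of $X$. Hence $z=0$.
\end{proof}

\subsection{The leading part of the differential}

Let $G$ be a set of hyperplanes of $M$. We denote by $\calU_G$ the set of flats that are not contained in any member of~$G$. If a flat belongs to $\calU_G$, then so does every larger flat.

\begin{definition}
The complex $\calC_G$ is the space $\bigoplus_{F\in\calU_G}\Lambda V_F$, with the summand of $F$ placed in cohomological degree $\rk F$. It is spanned by the symbols $(F;B_1,\dots,B_s)$, $s\ge0$, where the \emph{entries} $B_t$ are covers of $F$, and the symbols are alternating in the entries. The differential is
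\begin{equation}\label{symbols}
d(F;B_1,\dots,B_s)=\sum_t(-1)^{t-1}(B_t;B_t\vee B_1,\dots,\widehat{B_t\vee B_t},\dots,B_t\vee B_s).
\end{equation}
\end{definition}

\begin{proposition}\label{first}
If $\beta_{i,i+k}\ne0$, then $H^k(\calC_G)\ne0$ for some $G$ with $|G|\le i$.
\end{proposition}

\begin{proof}
For a set $\Gamma$ of hyperplanes, let $v_\Gamma$ be the wedge product of the $v_H$, $H\in\Gamma$, in some fixed order. The Koszul complex has the basis $y_F\otimes v_\Gamma\wedge v_G$, where all members of $\Gamma$ contain $F$ and no member of $G$ does. By Lemma~\ref{basis},
\[
\partial(y_F\otimes v_\Gamma\wedge v_G)=\partial(y_F\otimes v_\Gamma)\wedge v_G.
\]
Each term on the right is a multiple of $y_B\otimes v_{\Gamma\setminus\{H\}}\wedge v_G$, where $B$ covers $F$. No member of $G$ contains $B$. Thus the differential either preserves the set $G$ or enlarges it, and we may filter the complex by $|G|$.

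In the associated graded complex, a term is discarded exactly when some member of $\Gamma\setminus\{H\}$ does not contain $B$. By Lemma~\ref{basis}, the elements $v_\Gamma$ form a basis of $\Lambda V_F$, and discarding these terms amounts to applying the projection $\Lambda V_F\to\Lambda V_B$. So for a fixed $G$ we get the space $\bigoplus_{F\in\calU_G}\Lambda V_F$. The component $\Lambda V_F\to\Lambda V_B$ of its differential is the contraction with the coordinate of $B$ on $V_F$, followed by the projection. In the basis of covers, this is formula \eqref{symbols}.

Hence the associated graded complex is $\bigoplus_G\calC_G$. A symbol with $s$ entries in $\calC_G$ has homological degree $i=s+|G|$, and the claim follows.
\end{proof}

\subsection{Reduction to simplicial complexes}

Let $D\subset T$ be two flats. By modularity, intersecting a flat inside $T$ with a hyperplane of $T$ lowers its rank by at most one. We call a set $\{H_1,\dots,H_m\}$ of hyperplanes of $T$ \emph{transversal} if its \emph{trace} $D\cap H_1\cap\dots\cap H_m$ has rank $\rk D-m$.

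Let $\calU$ be a set of flats contained in $D$ which is closed under passing to larger flats inside $D$. The transversal sets with trace in $\calU$ form a simplicial complex. We denote its augmented chain complex by $\calL_{D,T}(\calU)$, and place each face in cohomological degree equal to the rank of its trace.

\begin{proposition}\label{second}
The complex $\calC_G$ has a finite filtration whose associated graded complex is a direct sum of complexes $\calL_{D,T}(\calU_G\cap[\varnothing,D])$.
\end{proposition}

\begin{proof}
For a symbol $(F;B_1,\dots,B_s)$ with distinct entries, put
\[
T=F\vee B_1\vee\dots\vee B_s,\qquad H_t=F\vee\bigvee_{l\ne t}B_l.
\]
Call the entry $B_t$ \emph{free} if $H_t\ne T$; then $H_t$ is a hyperplane of $T$. In the $t$-th term of \eqref{symbols}, the flat $T$ and the flats $H_l$ with $l\ne t$ are the same as in the original symbol. So the number of non-free entries stays the same if $B_t$ is free, and drops by one otherwise. We filter $\calC_G$ by this number. The associated graded differential is the part of \eqref{symbols} in which $B_t$ is free.

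Suppose that the free entries are $B_1,\dots,B_m$, and put
\[
D=F\vee B_1\vee\dots\vee B_m,\qquad Z=F\vee B_{m+1}\vee\dots\vee B_s.
\]
For $t,l\le m$ we have $B_t\subset H_l$ if and only if $t\ne l$, and we have $Z\subset H_l$. Hence adjoining $B_1,\dots,B_m$ one by one to $F$ or to $Z$ raises the rank at each step. Likewise, intersecting $D$ or $T$ with $H_1,\dots,H_m$ in any order lowers the rank at each step. Comparing ranks, we find
\begin{equation}\label{recover}
Z=T\cap\bigcap_{l\le m}H_l,\qquad F=D\cap Z,\qquad B_t=D\cap\bigcap_{l\le m,\ l\ne t}H_l\quad(t\le m).
\end{equation}
In particular, $\{H_1,\dots,H_m\}$ is transversal with trace $F$. Since $D\cap Z=F$ and $D\vee Z=T$, modularity gives an isomorphism of intervals $[F,Z]\to[D,T]$, $X\mapsto X\vee D$, whose inverse is the intersection with $Z$. It takes the non-free entries to a set $\Sigma$ of covers of $D$. The symbol $(D;\Sigma)$ has join $T$, and has no free entries because $H_l=T$ for $l>m$. Thus our symbol is determined, up to sign, by $D$, $\Sigma$ and $\{H_1,\dots,H_m\}$.

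Conversely, take a symbol $(D;\Sigma)$ with join $T$ and no free entries, and any transversal set $\{H_1,\dots,H_m\}$. Define $Z$, $F$ and $B_1,\dots,B_m$ by \eqref{recover}. We have $\rk Z\ge\rk T-m$ and $\rk(D\vee Z)=\rk Z+m$, so $D\vee Z=T$. Therefore the flats $X\cap Z$, $X\in\Sigma$, are covers of $F$ which span $Z$ over $F$, and each lies in the join of the others. Each $B_t$ covers $F$, is not contained in $H_t$, and is contained in all other $H_l$. Together these flats form a symbol whose free entries are $B_1,\dots,B_m$, and which gives back the data we started with.

Finally, for $t\le m$ the $t$-th term of \eqref{symbols} has the same $D$ and $\Sigma$, and its transversal set is obtained by omitting $H_t$. So the symbols with given $D$ and $\Sigma$ span a copy of $\calL_{D,T}(\calU_G\cap[\varnothing,D])$ in the associated graded complex.
\end{proof}

\subsection{Resolution by independence complexes}

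Recall that the independence complex of a matroid of rank $m$, possibly with loops and parallel elements, has reduced homology only in degree $m-1$; see \cite{Bjorner}. By the homology of a poset we mean that of its order complex. The empty poset has $\widetilde H_{-1}=\kk$.

\begin{proposition}\label{third}
If $H^k(\calL_{D,T}(\calU))\ne0$, then there is a flat $X\in\calU$ for which the poset $\calU_{<X}=\{F\in\calU:F\subsetneq X\}$ has
\[
\widetilde H_{\rk X-k-1}(\calU_{<X})\ne0.
\]
\end{proposition}

\begin{proof}
For a flat $X\subset D$, write $\calL_X=\calL_{D,T}([X,D])$. The opposite of the interval $[X,D]$ is a geometric lattice, and every hyperplane of $D$ is the intersection of $D$ with a hyperplane of $T$. So the transversal sets of hyperplanes containing $X$ are the independent sets of a matroid of rank $\rk D-\rk X$. Hence $\calL_X$ has cohomology only in degree $\rk X$.

Consider the sequence of complexes
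\[
\dots\to\bigoplus_{X_0\subsetneq X_1\subsetneq X_2}\calL_{X_2}\to\bigoplus_{X_0\subsetneq X_1}\calL_{X_1}\to\bigoplus_{X_0}\calL_{X_0}\to\calL_{D,T}(\calU)\to0.
\]
Here the sums are over chains in $\calU$, and each map is the alternating sum of the inclusions obtained by omitting one member of a chain. The sequence is exact: its part that involves a given face with trace $F$ is the augmented chain complex of the poset $\{X\in\calU:X\subset F\}$, which has a greatest element.

So $\calL_{D,T}(\calU)$ has the same cohomology as the total complex of this resolution, in which the degrees in the summand of $X_0\subsetneq\dots\subsetneq X_j$ are lowered by $j$. Filter the total complex by the rank of $X=X_j$. The graded piece of $X$ is the tensor product of $\calL_X$ and the augmented chain complex of $\calU_{<X}$. Its cohomology in degree $\rk X-j$ is $H^{\rk X}(\calL_X)\otimes\widetilde H_{j-1}(\calU_{<X})$. Taking $j=\rk X-k$ completes the proof.
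\end{proof}

It remains to study these posets for $\calU=\calU_G$.

\begin{lemma}\label{connected}
Let $k\ge1$, let $G$ be a set of fewer than $[k]$ hyperplanes, and let $X\in\calU_G$. Then the poset $\calP=(\calU_G)_{<X}$ has $\widetilde H_j(\calP)=0$ for all $j<\rk X-k$.
\end{lemma}

\begin{proof}
We use induction on $\rho=\rk X$, for all $k$ and all geometries of order $q$ at once. If $\rho<k$, there is nothing to prove, so let $\rho\ge k$. If $G$ is empty, then $\calP$ has a least element and is acyclic.

Otherwise $k\ge2$. Each member of $G$ contains $[\rho-1]$ of the $[\rho]$ points of $X$. So the average number of members of $G$ through a point of $X$ is
\[
|G|\,\frac{[\rho-1]}{[\rho]}<\frac{|G|}{q}\le\frac{[k]-1}{q}=[k-1].
\]
Choose a point $a\in X$ that lies on fewer than $[k-1]$ of them. The subposet $\calP_a=\{F\in\calP:a\in F\}$ is a poset of the same kind for the geometry $[a,E]$ and the members of $G$ through $a$. In that geometry $X$ has rank $\rho-1$. The induction hypothesis with $k-1$ in place of $k$ gives $\widetilde H_j(\calP_a)=0$ for $j<\rho-k$.

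The order-preserving map $F\mapsto F\vee a$ satisfies $F\subset F\vee a$, so it is a deformation retraction of $\calP'=\{F\in\calP:F\vee a\ne X\}$ onto $\calP_a$. The elements of $\calP\setminus\calP'$ are hyperplanes of $X$, so they are maximal in $\calP$, and
\[
H_j(\calP,\calP')=\bigoplus_{Y\in\calP\setminus\calP'}\widetilde H_{j-1}\bigl((\calU_G)_{<Y}\bigr).
\]
By the induction hypothesis, this vanishes for $j-1<\rho-1-k$. The long exact sequence of the pair finishes the proof.
\end{proof}

\subsection{The shape of the Betti table}

\begin{theorem}\label{shape}
Let $M$ be a projective geometry of rank $r$ and order $q$, and assume that the characteristic of $\kk$ does not divide $q$. Then $\beta_{i,i+k}(A_M)\ne0$ if and only if
\[
0\le k\le r\qquad\text{and}\qquad [k]\le i\le[r]-[r-k].
\]
\end{theorem}

\begin{proof}
Only $0\le k\le r$ can occur, since $A_M$ lives in these degrees. A flat of rank $k$ has $[k]$ points and $[r-k]$ covers, so the ``if'' part is Proposition~\ref{nonvanishing}.

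Suppose that $\beta_{i,i+k}\ne0$ with $i<[k]$; in particular, $k\ge1$. By Proposition~\ref{first}, we have $H^k(\calC_G)\ne0$ for some $G$ with $|G|<[k]$. Propositions~\ref{second} and~\ref{third} then give a flat $X\in\calU_G$ with $\widetilde H_{\rk X-k-1}((\calU_G)_{<X})\ne0$. This contradicts Lemma~\ref{connected}, and proves the lower bound for $i$.

By Lemma~\ref{gorenstein}, the minimal resolution is self-dual, so
\[
\beta_{i,i+k}=\beta_{n-i,\,(n-i)+(r-k)}.
\]
The lower bound for the right hand side reads $n-i\ge[r-k]$, which is the upper bound for $i$.
\end{proof}

\begin{corollary}\label{linear}
Under the same assumptions, and for $r\ge2$, the resolution of the ideal of $A_M$ is linear for exactly $q$ steps. In particular, $A_M$ is linearly presented. For $1\le i\le q+1$ we have
\[
\beta_{i,i+1}=\sum_{k\ge0}(-1)^{k-1}\gauss{r}{k}\binom{n}{i+1-k}.
\]
\end{corollary}

\begin{proof}
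The rows with $k\ge2$ start at $i=[k]\ge q+1$, with equality for $k=2$. For $1\le i\le q+1$, the only Betti number of internal degree $i+1$ that can be nonzero is therefore $\beta_{i,i+1}$. It is computed by the Euler characteristic of the Koszul complex.
\end{proof}

\begin{example}
For the three-dimensional projective space over $\FF_2$ we have $r=4$ and $n=15$. The nonzero entries of the rows $k=1,2,3$ occupy the intervals $1\le i\le8$, $3\le i\le12$ and $7\le i\le14$ respectively.
\end{example}

\begin{remark}
For $r\ge2$, the conclusion of Theorem~\ref{shape} fails whenever the characteristic divides $q$. Indeed, each point lies outside $q^{r-1}$ hyperplanes, so $\sum_Hy_H$ then belongs to the socle, and $\beta_{n,n+r-1}\ne0$.
\end{remark}

\section{Geometries with a long line}\label{long}

\subsection{Collapsing a subspace}

Let $U$ be a finite-dimensional vector space over $\FF_q$, and let $W\subset U$ be a subspace of dimension $e\ge3$ and codimension $f$. We write $\PP(U)$ for the set of one-dimensional subspaces of $U$.

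For a large enough finite extension $K$ of $\FF_q$, there is a subspace $\Pi\subset W\otimes K$ which is complementary to $L\otimes K$ for every two-dimensional subspace $L\subset W$. Indeed, these are finitely many nonempty open conditions on a Grassmannian.

\begin{definition}
The matroid $M(U,W)$ on the set $\PP(U)$ is the one represented by the images of the points in $(U\otimes K)/\Pi$.
\end{definition}

By the choice of $\Pi$, a set of points spanning a subspace $X\subset U$ has rank
\[
\dim X-\max(0,\dim(X\cap W)-2).
\]
So $M(U,W)$ is a simple matroid of rank $f+2$. Its flats are the subspaces $X$ with $\dim(X\cap W)\le1$ and the subspaces containing $W$. Its lines are the lines of $\PP(U)$ not contained in $\PP(W)$, which have $q+1$ points, and the \emph{long line} $\PP(W)$, which has $[e]$ points. In particular, it is a Sylvester matroid.

Let $A$ be its graded M\"obius algebra, and let $\widetilde A$ be that of the projective geometry $\PP(U)$. There is a surjection $\widetilde A\to A$ which sends $y_X$ to the element of the flat spanned by $X$ if $\dim(X\cap W)\le2$, and to zero otherwise. We denote its kernel by $J$. This ideal is spanned by
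\begin{itemize}
\item[(i)] the elements $y_X$ with $\dim(X\cap W)\ge3$;
\item[(ii)] the differences $y_X-y_{X'}$ with $\dim(X\cap W)=\dim(X'\cap W)=2$ and $X+W=X'+W$.
\end{itemize}
In particular, $J_2$ consists of the combinations $\sum c_Ly_L$ with $\sum c_L=0$. Here and below, $L$ ranges over the two-dimensional subspaces of $W$.

\begin{proposition}\label{quadratic}
The algebra $\widetilde A$ is quadratic, and the ideal $J$ is generated by $J_2$. Consequently, $A$ is quadratic.
\end{proposition}

\begin{proof}
The relations $y_a^2=0$ and $y_ay_b=y_ay_{b'}$, for distinct collinear points $a,b,b'$, allow us to perform Gaussian elimination on the points of a monomial. Either two points coincide at some stage, and the monomial is zero, or we reach the reduced echelon basis of their span. So modulo these relations $S$ is spanned by one monomial for each subspace of $U$, and they define $\widetilde A$.

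In $\widetilde A/(J_2)$, all the elements $y_L$ have the same image $z$. For $u\in\PP(W)$ we have $zy_u=0$, as one sees by taking $L\supset u$. This kills the elements (i).

Let $a$ and $b$ be distinct points outside $W$ with the same image in $\PP(U/W)$. The line through them meets $W$ in a point $u$, and taking $L\supset u$ gives $zy_a=zy_b$. Now if $\dim(X\cap W)=2$, the image of $y_X$ is $zy_{a_1}\cdots y_{a_m}$, where the points $a_t\subset X$ lift a fixed basis of $(X+W)/W$. This image depends only on $X+W$, so the elements (ii) are killed as well.
\end{proof}

\subsection{Nonlinear syzygies}

Let $R$ be the kernel of the product map $V\otimes J_2\to J_3$, and let
\[
\widehat J=(S\otimes J_2)/S\cdot R
\]
be the module defined by the linear relations of $J$ alone. By Proposition~\ref{quadratic}, the natural map $\pi\colon\widehat J_4\to J_4$ is surjective, and $\ker\pi=\Tor_1^S(J,\kk)_4$. Since $\widetilde A$ is quadratic, we have $\Tor_1^S(\widetilde A,\kk)_4=0$. The long exact sequence for $J\subset\widetilde A$ therefore gives an exact sequence
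\begin{equation}\label{les}
\Tor_2^S(\widetilde A,\kk)_4\to\Tor_2^S(A,\kk)_4\to\ker\pi\to0.
\end{equation}

The module $\widehat J$ carries an additional grading. Write
\[
V=V_0\oplus\bigoplus_{p\in\PP(U/W)}V_p,
\]
where $V_0$ is spanned by the points of $W$, and $V_p$ by the points with image $p$. For each $p$, including $p=0$, the space $V_pJ_2$ lies in the span of the $y_X$ with $(X+W)/W=p$. Hence $R$ is the direct sum of its intersections $R_p$ with the spaces $V_p\otimes J_2$. It follows that
\[
\widehat J_4=\bigoplus_{\{p,p'\}}\widehat J_{p,p'},
\]
where the sum is over unordered pairs of possibly equal elements of $\{0\}\cup\PP(U/W)$, and $\widehat J_{p,p'}$ is the image of $V_pV_{p'}\otimes J_2$.

\begin{theorem}\label{counter}
Let $e\ge3$ and $f\ge1$. Over every field $\kk$, the graded M\"obius algebra of the Sylvester matroid $M(U,W)$ is quadratic and has $\beta_{2,4}\ne0$. Thus Conjecture~4.1 of \cite{Fouli} fails in every rank at least three.
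\end{theorem}

\begin{proof}
By Proposition~\ref{quadratic} and \eqref{les}, it suffices to find a nonzero element of $\ker\pi$. Take distinct points $a,b$ with the same image $p\in\PP(U/W)$, and let $u$ be the point where the line through them meets $W$. Since $e\ge3$, we can choose $L,L'\subset W$ with $u\not\subset L$ and $u\subset L'$. The class of
\[
(y_ay_u-y_ay_b)\otimes(y_L-y_{L'})
\]
belongs to $\ker\pi$, because $y_ay_u=y_ay_b$ in $\widetilde A$. Its component in $\widehat J_{0,p}$ is the class of $y_ay_u\otimes(y_L-y_{L'})$, which $\pi$ maps to $y_{L+u+a}\ne0$. So our class is nonzero.
\end{proof}

\begin{remark}
Since $q$ is an arbitrary prime power, no lower bound on the size of lines can replace the Sylvester condition in the conjecture. The theorem also shows that, for general matroids, the degrees given by Proposition~\ref{nonvanishing} do not account for all the homology.
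\end{remark}

\subsection{Counting the syzygies of degree four}

Assume that the characteristic of $\kk$ does not divide $q$. Betti numbers do not change under field extensions, so we may fix a nontrivial additive character $\psi\colon\FF_q\to\kk^\times$. For each $p\in\PP(U/W)$, choose a vector $u_p\in U$ whose image spans $p$. The elements
\[
x_{p,\lambda}=\sum_{w\in W}\psi(\lambda(w))\,y_{\langle u_p+w\rangle},\qquad\lambda\in W^*,
\]
form a basis of $V_p$.

\begin{lemma}\label{fourier}
Fix $p\in\PP(U/W)$, and let $X$ range over the subspaces of $W$. In $\widetilde A$, the product $y_Xx_{p,\lambda}$ is zero if $\lambda|_X\ne0$. The products with $\lambda|_X=0$ are linearly independent.
\end{lemma}

\begin{proof}
The basis element $y_Xy_{\langle u_p+w\rangle}$ depends only on $X$ and the coset $w+X$, and it determines both. The claims now follow from the orthogonality of characters of $X$ and the linear independence of characters of $W/X$.
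\end{proof}

\begin{theorem}\label{count}
If the characteristic of $\kk$ does not divide $[e]-1=q[e-1]$, then
\[
\beta_{2,4}(A)=[f]\left(\gauss e2\binom{q^{e-2}+1}{2}-1\right)
+\gauss f2\left(\binom{q+1}{2}-1\right)\left(\gauss e2q^{2e-4}-1\right).
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{linear}, the first term of \eqref{les} is zero, so $\beta_{2,4}=\dim\ker\pi$. Let us first compute the dimensions of the components of $\widehat J_4$. In what follows, $p$ and $p'$ are nonzero.

By Lemma~\ref{fourier}, we have $R_p=\bigoplus_\lambda x_{p,\lambda}\otimes K_\lambda$, where $K_\lambda$ consists of the elements of $J_2$ that involve only subspaces $L$ with $\lambda|_L\ne0$. So $\widehat J_{p,p'}$ is the direct sum of the spaces $J_2/(K_\lambda+K_\mu)$, one for each monomial $x_{p,\lambda}x_{p',\mu}$.

If $\lambda$ and $\mu$ are both nonzero, there is an $L$ on which neither vanishes. Hence, in all cases, $K_\lambda+K_\mu$ consists of all elements of $J_2$ that do not involve any $L\subset\ker\lambda\cap\ker\mu$. Its codimension in $J_2$ is the number of such $L$, except for $\lambda=\mu=0$, where it is one less. Each $L$ is annihilated by $q^{e-2}$ functionals, so
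\[
\dim\widehat J_{p,p}=\gauss e2\binom{q^{e-2}+1}{2}-1,\qquad
\dim\widehat J_{p,p'}=\gauss e2q^{2e-4}-1\quad(p\ne p').
\]

Similarly, $\widehat J_{0,p}=\bigoplus_\lambda V_0J_2/V_0K_\lambda$, with the products taken in $\widetilde A$. The space $V_0J_2$ is spanned by all $y_X$ with $X\subset W$ of dimension three. We claim that $V_0K_\lambda$ is spanned by those with $\lambda|_X\ne0$. One inclusion is clear. For the other, write $X=L+u$ with $\lambda|_L\ne0$, and let $L'$ join $u$ to a point of $L$ outside $\ker\lambda$. Then $y_L-y_{L'}\in K_\lambda$ and $y_u(y_L-y_{L'})=y_X$. Summing over $\lambda$, we get
\[
\dim\widehat J_{0,p}=\gauss e3q^{e-3}.
\]

Now decompose $J_4$ according to the subspace $\overline X=(X+W)/W$, which has dimension at most two. The surjection $\pi$ splits accordingly, and there are three cases.

If $\overline X=0$, the source is $\widehat J_{0,0}$, and this part of $\pi$ is the same as the whole map $\pi$ for $U=W$. The matroid $M(W,W)$ is a projective geometry of rank two and order $[e]-1$. It has $\beta_{2,4}=0$ by Corollary~\ref{linear}, so this part of $\pi$ is injective by \eqref{les}.

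If $\overline X=p$, the source is $\widehat J_{0,p}\oplus\widehat J_{p,p}$. The target is spanned by the $y_X$ with $\dim(X\cap W)=3$ and $\overline X=p$, and has dimension $\gauss e3q^{e-3}$. So each of the $[f]$ points $p$ contributes $\dim\widehat J_{p,p}$ to the kernel.

If $\dim\overline X=2$, the source is the sum of the spaces $\widehat J_{p,p'}$ over the $\binom{q+1}2$ pairs of distinct points of $\overline X$. The target is spanned by the differences of $\gauss e2q^{2e-4}$ basis elements, so it has the same dimension as one of these spaces. Each of the $\gauss f2$ subspaces $\overline X$ therefore contributes $\bigl(\binom{q+1}2-1\bigr)\dim\widehat J_{p,p'}$.

Adding up the contributions, we obtain the formula.
\end{proof}

\subsection{The case of rank three}

One might hope to save the conjecture by asking for $A_M$ to be Koszul rather than quadratic. This does not help.

\begin{proposition}\label{koszul}
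If $f=1$ and the characteristic of $\kk$ does not divide $[e]-1$, then $A$ is Koszul.
\end{proposition}

\begin{proof}
We may again extend the field so that $\psi$ exists. Write $A=A'\oplus N$, where $A'$ is the algebra of the long line and $N$ is the ideal spanned by the flats not contained in $W$.

By Lemma~\ref{gorenstein}, the algebra $A'$ is Gorenstein with socle in degree two. Let $\mathfrak a\subset A'$ be an ideal generated by linear forms, and let $x\notin\mathfrak a$ be a linear form. If $\mathfrak a\ne0$, then $\mathfrak a$ contains the socle, and $\mathfrak a:x$ is the maximal ideal. If $\mathfrak a=0$, then $\mathfrak a:x$ is generated by a nonzero hyperplane of linear forms. So the ideals generated by linear forms make up a Koszul filtration. By \cite{CTV}, the algebra $A'$ is Koszul, and all the modules $A'/\mathfrak a$ have linear resolutions.

Let $p$ be the only point of $\PP(U/W)$. By Lemma~\ref{fourier}, the ideal $N$ has a basis formed by the elements $x_{p,\lambda}$, the products $y_ux_{p,\lambda}$ with $u\in\PP(W)$ and $\lambda|_u=0$, and $y_Wx_{p,0}=q^ey_U$. So, as an $A'$-module,
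\[
N\simeq\bigoplus_{\lambda\in W^*}\bigl(A'/(y_u:\lambda|_u\ne0)\bigr)(-1).
\]
This module is generated in degree one and has a linear resolution. Gulliksen's formula \cite{Gulliksen} for the Poincar\'e series of a trivial extension,
\[
P^{A'\ltimes N}_\kk=\frac{P^{A'}_\kk}{1-tP^{A'}_N},
\]
in its graded form, then shows that $A'\ltimes N$ is Koszul.

Finally, $A'\ltimes N$ is the associated graded algebra of $A$ for the filtration $A'\subset A$. Passing to an associated graded algebra cannot decrease the Betti numbers of the residue field, so $A$ is Koszul too.
\end{proof}

\begin{example}
The smallest case is $q=2$, $e=3$, $f=1$. The matroid has $15$ points: the eight points of the affine space $\FF_2^3$ and its seven directions. Any two affine points and the direction of their difference form a line, which gives $28$ lines with three points. The seven directions form one more line. The Hilbert function of $A$ is $(1,15,29,1)$, so $A$ is defined by $120-29=91$ quadrics, with $15\cdot91-679=686$ linear syzygies. In characteristic zero $A$ is Koszul, and Theorem~\ref{count} gives $\beta_{2,4}=7\cdot3-1=20$.
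\end{example}

In characteristic zero, rank three is the smallest rank in which the conjecture can fail. Indeed, a Sylvester matroid of rank two is a projective geometry, and Corollary~\ref{linear} applies to it.

\end{document}
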